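\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\uv}{\underline{v}}
\newcommand{\ov}{\overline{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dF}{\,\mathrm{d}F(v)}

\title{The Commitment Payoff in Sequential Veto Bargaining:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A proposer makes successive offers to a veto player whose ideal point he does
not know. Ali, Kartik, and Kleiner showed that if interval delegation is an
optimal static mechanism and equilibria exist, then with patient players some
equilibrium gives the proposer almost his commitment payoff. We give a short,
self-contained proof. By the triangle inequality, the highest offer a type will
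take in place of an incentive compatible allocation rises with her ideal point.
We use that offer as the next cutoff type in a recursion whose length is of
order at most $(1-\delta)^{-1/2}$. The proof needs no skimming equilibrium, no
single-crossing theorem, and no preset grid of types. It also does without
concavity of the proposer's utility and bounds on the type density.
\end{abstract}

\section{Introduction}

\begin{quote}
``\textit{If he approve he shall sign it, but if not he shall return it, with
his Objections \ldots}''\\
--- U.S. Constitution, Article I, Section 7
\end{quote}

A bill that has been returned can be rewritten and sent again. The same goes for
a rejected budget or a failed nomination. In each case one side chooses what to
propose and the other can only accept or keep the status quo, as in
\citet{RR78}. When the proposer is unsure what the other side wants, the chance
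to try again may hurt him, since it gives her a reason to wait. For a seller
facing a patient buyer, this effect can wipe out monopoly power
\citep{Coase72,FLT85,GSW86}.

\citet[henceforth AKK]{AKK23} showed that a proposer can escape this fate. Their
main theorem supposes that delegating an interval of actions $[c^*,1]$ is an
optimal static mechanism, and finds equilibria whose payoffs approach that
optimum as the discount factor $\delta$ tends to one. The proposer can
\emph{leapfrog}: an early low offer removes the types to whom he would later be
tempted to concede.

AKK's proof consists of three lemmas followed by a six-step argument. It inducts
over a grid of types whose mesh must meet two constraints, and it checks that
the slack created at each grid point pays for a period of delay. It treats
$c^*=0$ by appealing to a separate skimming equilibrium. That equilibrium
requires solving a pair of functional equations, verifying mixed strategies off
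the path, and computing a patient limit.

The purpose of this paper is to prove the same theorem more simply. We keep
AKK's plan of starting with leapfrogging and then adding higher types, and we
make three changes.

First, we compare lotteries by their root-mean-square distance from the veto
player's ideal point. One use of the triangle inequality then replaces all the
single-crossing arguments (Lemma~\ref{lem:triangle}). Second, a single static
inequality (Lemma~\ref{lem:bound}) both makes leapfrogging credible and controls
an offer that overshoots the proposer's ideal point. Third, we let each offer
serve as the next cutoff type. Every type added then accepts an action at least
as high as her ideal point, so there is no discretization error to balance
against delay, and we need only count periods. The recursion can start from any
positive cutoff, which disposes of $c^*=0$ without the skimming equilibrium.

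Section~\ref{sec:model} sets out the model, and Section~\ref{sec:example}
illustrates the recursion. Section~\ref{sec:general} contains the results.
Section~\ref{sec:lit} says which ideas come from earlier work, and
Section~\ref{sec:conclusion} concludes. The Appendix gives all proofs; they use
no result of AKK.

\section{Model}\label{sec:model}

In periods $t=0,1,\ldots$, Proposer (he) offers an action $a\in\mathbb R$ until
Vetoer (she) accepts one. Agreement on $a$ in period $t$ is worth
$\delta^t u(a)$ to him and $\delta^t u_V(a,v)$ to her, where $\delta\in[0,1)$ and
\[
u_V(a,v)=v^2-(a-v)^2 .
\]
Perpetual disagreement is worth $0$ to both. The function $u$ has $u(0)=0$,
rises strictly on $(-\infty,1]$, and falls strictly on $[1,\infty)$. Only Vetoer
knows her type $v$. Its distribution $F$ has no atoms and has support
$[\uv,\ov]$, with $\ov\le1$. A ``type'' always means a point of $[\uv,\ov]$. AKK
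also assume that $u$ is concave and that $F$ has a density bounded away from $0$
and $\infty$; we need neither condition.

A history lists the offers made so far. Strategies are measurable and may be
mixed. An \emph{equilibrium} is a perfect Bayesian equilibrium in AKK's sense.
Both players optimize at every history, and offers themselves do not change
Proposer's belief. His belief follows Bayes' rule after a rejection of positive
probability, and may be any distribution on $[\uv,\ov]$ after a rejection of
probability zero.

For a nondegenerate closed interval $I$ of types, an \emph{equilibrium for $I$}
is an equilibrium whose initial belief is $F$ conditioned on $I$. We take it to
specify optimal play for all types, including those outside $I$.\footnote{This
is without loss. If an equilibrium is given with type space $I$, the other types
have probability zero under all its beliefs, so their play does not affect
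Proposer. Each of them faces a discounted stopping problem with values in
$[0,v^2]$. It is optimal for her to accept exactly when the current offer is
worth at least the discounted value of continuing. This rule is measurable,
because the value is a uniform limit of finite-horizon values.}
For such an equilibrium $E$, let $\pi(E)$ be Proposer's expected payoff
multiplied by the prior probability of $I$. This weighting makes payoffs add up
across intervals. Since he can offer $0$ forever, $\pi(E)\ge0$.

\section{An Example}\label{sec:example}

Let $[\uv,\ov]=[0,1]$ and $0<c^*<1$. If Vetoer chooses from $\{0\}\cup[c^*,1]$,
then types below $c^*/2$ take $0$, types in $[c^*/2,c^*]$ take $c^*$, and higher
types take their ideal points. We imitate this menu with a sequence of offers,
built from the end.

The last two offers are $0$ and then $c^*$. One period before them, type $c^*$
expects her ideal point in two periods. The highest offer she will take instead
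is $a_0=c^*(1+\sqrt{1-\delta^2})$. Assign it to the types in $(c^*,a_0]$. Now
type $a_0$ gets her ideal point, so one period earlier she will take
$a_1=a_0(1+\sqrt{1-\delta})$. Assign that to $(a_0,a_1]$, and continue. In the
order of play, the offers are
\[
\ldots,\ a_2,\ a_1,\ a_0,\ 0,\ c^* .
\]
No type gets a lower action than she would choose from the menu. The $a_k$ reach
$1$ in $O((1-\delta)^{-1/2})$ steps, and each step costs $O(1-\delta)$ in delay.
The total cost of delay is therefore $O(\sqrt{1-\delta})$.

This sequence need not be an equilibrium path, because Proposer may want to
leave it. But wherever he cannot be kept on it, some other equilibrium pays him
more, and we can resume the construction from that one. We know little about its
play, so we need a rule for choosing the preceding offer that works for any
continuation. Lemma~\ref{lem:triangle} supplies the rule.

\section{General Analysis}\label{sec:general}

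\subsection{The Static Problem}\label{sec:static}

A \emph{mechanism} $m$ measurably assigns to each type $v$ a lottery $m(v)$ over
actions with finite variance. Write $u(m(v))$ for Proposer's expected utility
from it. The mechanism is \emph{incentive compatible} if each type weakly prefers
her lottery to every other type's, and \emph{individually rational} if she
weakly prefers it to $0$. Proposer's \emph{commitment payoff} $U(F)$ is the
highest value of $\int u(m(v))\dF$ among such mechanisms. Like AKK, we maintain:

\begin{assumption}\label{ass:interval}
There is $c^*\in[0,1]$ such that Proposer attains $U(F)$ by letting Vetoer
choose from $\{0\}\cup[c^*,1]$.
\end{assumption}

\citet{KKV21} give sufficient conditions. From this menu, type $v$ chooses $0$
if $v<c^*/2$ and $\max\{v,c^*\}$ otherwise. Let $G(y)$ be the part of $U(F)$
contributed by types $v\le y$. Then $G$ is continuous, nonnegative, and
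nondecreasing, $G(\ov)=U(F)$, and
\begin{equation}\label{eq:G}
G(y')-G(y)=\int_y^{y'}u(v)\dF
\qquad\text{if }\min\{c^*,\ov\}\le y\le y'\le\ov .
\end{equation}

Call a mechanism \emph{veto-proof} if it is incentive compatible and each $m(v)$
uses only actions between $0$ and $2v$. These are the actions with
$u_V(a,v)\ge0$, so such a mechanism is individually rational.

Every equilibrium $E$ for an interval $I$ induces a veto-proof mechanism $m_E$.
Replace agreement on $a$ in period $t$ by the lottery that gives $a$ with
probability $\delta^t$ and $0$ otherwise, and replace disagreement by $0$. This
preserves the payoffs of Proposer and of every type, so
$\pi(E)=\int_I u(m_E(v))\dF$. The mechanism is incentive compatible because any
type can copy another's strategy. It is veto-proof because no type accepts an
offer worse than rejecting forever.

The \emph{delayed mechanism} $m_E^\delta$ gives $m_E(v)$ with probability
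$\delta$ and $0$ otherwise. It scales all payoffs by $\delta$, so it too is
veto-proof. If play continues with $E$ after an offer is rejected, then
rejecting is worth the same to type $v$ as $m_E^\delta(v)$.

\subsection{A Bound from the Triangle Inequality}

For a lottery $\ell$, let $\|\ell-v\|:=\big(\E_\ell[(a-v)^2]\big)^{1/2}$. Type
$v$ values $\ell$ at $v^2-\|\ell-v\|^2$, so she prefers whichever lottery is
nearer to her. Given a mechanism $m$, the highest action that she weakly prefers
to $m(v)$ is thus
\[
b_m(v):=v+\|m(v)-v\| .
\]

\begin{lemma}\label{lem:triangle}
If $m$ is incentive compatible, then $b_m$ is nondecreasing. Hence, for any type
$y$:
\begin{enumerate}
\item[(a)] each type $v\le y$ weakly prefers $m(v)$ to every action $a\ge b_m(y)$;
\item[(b)] each type $v\ge y$ weakly prefers every action $a$ with
$v\le a\le b_m(y)$ to $m(v)$.
\end{enumerate}
\end{lemma}

So we can cut a mechanism at any type $y$ and serve the higher types with the
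actions from $b_m(y)$ up to $1$. If $b_m(y)>1$, we add only the action $1$. Some
types below $y$ may then switch to it, but that helps Proposer. Comparing the
result with $U(F)$ gives the one static inequality we need.

\begin{lemma}\label{lem:bound}
Let $m$ be veto-proof, let $y>0$ be a type with $y\ge\min\{c^*,\ov\}$, and put
$\beta:=\min\{b_m(y),1\}$. Then
\begin{equation}\label{eq:bound}
\int_0^y u(m(v))\dF+\int_y^{\ov}\big[u(\max\{v,\beta\})-u(v)\big]\dF\le G(y).
\end{equation}
\end{lemma}

The second integrand is nonnegative because $v\le\max\{v,\beta\}\le1$. Thus the
first integral is at most $G(y)$. If it is close to $G(y)$ and $b_m(y)>1$, then
little probability can lie above $y$.

\subsection{Approaching the Commitment Payoff in Equilibrium}

AKK's theorem presumes that an equilibrium exists for every $\delta$ and every
belief with interval support and a density bounded away from $0$ and $\infty$.
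Under their assumptions on $F$, that implies the following condition.
\begin{equation}\label{exist}
\text{For every $\delta$, every nondegenerate closed interval of types has an
equilibrium.}\tag{E}
\end{equation}

\begin{theorem}[AKK, Theorem 1]\label{thm:main}
Suppose Assumption~\ref{ass:interval} and \eqref{exist} hold. For each
$\varepsilon>0$ there is $\underline\delta<1$ such that, whenever
$\delta>\underline\delta$, some equilibrium for $[\uv,\ov]$ gives Proposer at
least $U(F)-\varepsilon$.
\end{theorem}

We build the equilibrium by placing one offer at a time in front of an existing
one. An \emph{opening} $O$ for $I$ consists of a first offer $a$, together with
strategies and beliefs that meet the conditions of an equilibrium for $I$ at all
histories beginning with $a$. Only the choice of $a$ itself need not be optimal.
Define $\pi(O)$ as for equilibria.

\begin{lemma}\label{lem:option}
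Let $O$ be an opening for $I$ and $E$ an equilibrium for $I$. If
$\pi(O)\ge\pi(E)$, then $O$ is played in some equilibrium for $I$. In any case,
some equilibrium $E'$ for $I$ has $\pi(E')\ge\pi(O)$.
\end{lemma}

The starting point is leapfrogging. By Lemma~\ref{lem:bound}, no equilibrium for
the types in $[c^*/2,c^*]$ beats pooling them on $c^*$. Pooling is therefore an
equilibrium, by Lemma~\ref{lem:option}. It offers nothing of value to lower
types, so they are willing to accept $0$ one period earlier.

\begin{lemma}\label{lem:leap}
Suppose \eqref{exist} holds and $\max\{\uv,0\}<c^*<2\ov$. Let
$y_0:=\min\{c^*,\ov\}$. For every $\delta$, some equilibrium $E_0$ for
$[\uv,y_0]$ has $\pi(E_0)\ge\delta G(y_0)$.
\end{lemma}

Now comes the recursion. Given an equilibrium $E_k$ for $[\uv,y_k]$, set
\begin{equation}\label{eq:recursion}
m_k:=m^\delta_{E_k},\qquad a_k:=b_{m_k}(y_k),\qquad y_{k+1}:=\min\{a_k,\ov\}.
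\end{equation}
If $a_k$ is offered just before $E_k$, Lemma~\ref{lem:triangle} says that types
up to $y_k$ are willing to reject and types in $(y_k,y_{k+1}]$ are willing to
accept. Lemma~\ref{lem:option} then yields an equilibrium $E_{k+1}$ for
$[\uv,y_{k+1}]$ that pays at least as much as this opening. Delay is negligible
for the reason given in Section~\ref{sec:example}. Only the last offer
constructed can exceed $1$, and if it does, Lemma~\ref{lem:bound} shows that few
types accept it.

\section{Related Literature}\label{sec:lit}

\paragraph{Veto Bargaining:}
The theorem is AKK's, and theirs is the only earlier proof we know. Several of
their ideas remain in ours. Lemma~\ref{lem:option} isolates their argument that
an option suffices. Lemma~\ref{lem:leap} is essentially their Lemma~3, with the
same offers and off-path beliefs. They also enlarge the set of types with an
offer that leaves a cutoff type indifferent, and their informal discussion notes
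that nearby types then accept more than their ideal points.
Lemma~\ref{lem:bound} merges two arguments in which they add actions to a menu:
their Lemma~2, of which we need only a special case, and Step~5 of their main
proof. What we add is the argument by distances, the common proof of those two
bounds, and the recursion \eqref{eq:recursion} with its count of periods, which
covers $c^*=0$ as well.

\paragraph{Seller-Buyer Bargaining:}
Turning delay into a lottery, as in Section~\ref{sec:static}, is standard; see
\citet{AD89}. Building an equilibrium outward from the lowest types goes back to
\citet{FLT85} and \citet{GSW86}, whose methods underlie AKK's skimming
equilibrium. Those constructions solve for the uninformed player's best offer at
each belief, which we never have to do.

\paragraph{Delegation:}
\citet{KM09} describe lotteries by their means and variances under quadratic
loss, and \citet{Kleiner22} characterizes incentive compatibility by convex
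indirect utilities that lie below the full-discretion payoff.
Lemma~\ref{lem:triangle} is an elementary expression of the same structure. It
takes the place of the single-crossing results of \citet{KLR24} that AKK use.
\citet{MS26} study repeated delegation in which the relationship continues after
each action. There the lack of commitment can remain costly in the patient
limit.

\section{Conclusion}\label{sec:conclusion}

Once leapfrogging has dealt with the low types, each further block of types can
be added at the cost of one period, and few enough blocks are needed that the
delay vanishes. The proof also gives a rate: if $c^*>\max\{\uv,0\}$ and $\ov<1$,
Proposer falls short of $U(F)$ by $O(\sqrt{1-\delta})$ (see the end of the
Appendix). Like AKK's theorem, our argument assumes that equilibria exist and
that interval delegation is optimal. We do not know whether either assumption
can be dropped.

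\begin{thebibliography}{99}

\bibitem[Ali, Kartik, and Kleiner(2023)]{AKK23}
\textsc{Ali, S. N., N. Kartik, and A. Kleiner} (2023): ``Sequential Veto
Bargaining with Incomplete Information,'' \emph{Econometrica}, 91, 1527--1562.
arXiv:2202.02462.

\bibitem[Ausubel and Deneckere(1989)]{AD89}
\textsc{Ausubel, L. M. and R. J. Deneckere} (1989): ``A Direct Mechanism
Characterization of Sequential Bargaining with One-Sided Incomplete
Information,'' \emph{Journal of Economic Theory}, 48, 18--46.

\bibitem[Coase(1972)]{Coase72}
\textsc{Coase, R. H.} (1972): ``Durability and Monopoly,'' \emph{Journal of Law
and Economics}, 15, 143--149.

\bibitem[Fudenberg, Levine, and Tirole(1985)]{FLT85}
\textsc{Fudenberg, D., D. K. Levine, and J. Tirole} (1985): ``Infinite-Horizon
Models of Bargaining with One-Sided Incomplete Information,'' in
\emph{Game-Theoretic Models of Bargaining}, ed.\ by A. E. Roth, Cambridge
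University Press, 73--98.

\bibitem[Gul, Sonnenschein, and Wilson(1986)]{GSW86}
\textsc{Gul, F., H. Sonnenschein, and R. Wilson} (1986): ``Foundations of
Dynamic Monopoly and the Coase Conjecture,'' \emph{Journal of Economic Theory},
39, 155--190.

\bibitem[Kartik, Kleiner, and Van Weelden(2021)]{KKV21}
\textsc{Kartik, N., A. Kleiner, and R. Van Weelden} (2021): ``Delegation in Veto
Bargaining,'' \emph{American Economic Review}, 111, 4046--4087.

\bibitem[Kartik, Lee, and Rappoport(2024)]{KLR24}
\textsc{Kartik, N., S. Lee, and D. Rappoport} (2024): ``Single-Crossing
Differences in Convex Environments,'' \emph{Review of Economic Studies}, 91,
2981--3012.

\bibitem[Kleiner(2022)]{Kleiner22}
\textsc{Kleiner, A.} (2022): ``Optimal Delegation in a Multidimensional World,''
arXiv:2208.11835.

\bibitem[Kov\'a\v{c} and Mylovanov(2009)]{KM09}
\textsc{Kov\'a\v{c}, E. and T. Mylovanov} (2009): ``Stochastic Mechanisms in
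Settings without Monetary Transfers: The Regular Case,'' \emph{Journal of
Economic Theory}, 144, 1373--1395.

\bibitem[M\"akimattila and Shirakawa(2026)]{MS26}
\textsc{M\"akimattila, M. and R. Shirakawa} (2026): ``Coasian Delegation,''
arXiv:2612.37876.

\bibitem[Romer and Rosenthal(1978)]{RR78}
\textsc{Romer, T. and H. Rosenthal} (1978): ``Political Resource Allocation,
Controlled Agendas, and the Status Quo,'' \emph{Public Choice}, 33, 27--43.

\end{thebibliography}

\appendix
\section{Proofs for General Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
For types $v\le w$, incentive compatibility and the triangle inequality give
\[
\|m(v)-v\|\le\|m(w)-v\|\le\|m(w)-w\|+(w-v),
\]
that is, $b_m(v)\le b_m(w)$. In (a), $a\ge b_m(v)$, so $a-v\ge\|m(v)-v\|$. In
(b), $v\le a\le b_m(v)$, so $0\le a-v\le\|m(v)-v\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Offer the menu consisting of $0$, the lotteries $m(w)$ of the types $w\in[0,y]$,
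and the actions in $[\beta,1]$. The following choices are optimal.
\begin{itemize}
\item A type $v<0$ takes $0$, as the menu uses only nonnegative actions.
\item A type $v\in[0,y]$ takes $1$ if she strictly prefers it to $m(v)$, and
takes $m(v)$ otherwise. Indeed, any action in $[\beta,1)$ is at least $b_m(y)$,
so Lemma~\ref{lem:triangle}(a) applies to it. Either way Proposer gets at least
$u(m(v))$.
\item A type $v>y$ takes $\max\{v,\beta\}$. If $v\ge\beta$, this is her ideal
point. If $v<\beta$, it is her best action in $[\beta,1]$. By
Lemma~\ref{lem:triangle}(b) she weakly prefers it to $m(v)$, and hence to $0$
and to every $m(w)$.
\end{itemize}
These choices form an incentive compatible and individually rational mechanism,
so
\[
\int_0^y u(m(v))\dF+\int_y^{\ov}u(\max\{v,\beta\})\dF\le U(F).
\]
By \eqref{eq:G}, the right side equals $G(y)+\int_y^{\ov}u(v)\dF$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:option}]
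If $\pi(O)<\pi(E)$, take $E'=E$. Otherwise let Proposer make the first offer of
$O$. Let strategies and beliefs follow $O$ after that offer and $E$ after any
other first offer. Another first offer earns him at most $\pi(E)\le\pi(O)$,
because it was available in $E$ with the same continuation. All later conditions
are inherited from $O$ or $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leap}]
Put $x:=\max\{c^*/2,\uv\}$ and $p:=\min\{2y_0,1\}$. The hypotheses give
$0<x<y_0$ and $p\ge c^*$.

Consider the following opening for $[x,y_0]$. Proposer first offers $c^*$. At
every later history he is certain of type $y_0$ and offers $p$. Type $v$ accepts
an offer $a$ exactly when
\[
u_V(a,v)\ge\delta\max\{u_V(p,v),0\},
\]
which is a best response. Offering $p$ is optimal because type $y_0$ accepts it,
she accepts nothing outside $[0,2y_0]$, and $p$ maximizes $u$ on that interval.
Each $v\in[x,y_0]$ accepts $c^*$, since $c^*/2\le v\le c^*\le p$. A first
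rejection thus has probability zero, so the beliefs are permitted. The opening
pays $G(y_0)$.

Let $E$ be any equilibrium for $[x,y_0]$. A type in $[0,x)$ is below
$c^*/2\le1/2$, so $m_E$ gives her only actions in $[0,1]$, where $u\ge0$. By
Lemma~\ref{lem:bound},
\[
\pi(E)\le\int_0^{y_0}u(m_E(v))\dF\le G(y_0).
\]
By Lemma~\ref{lem:option}, the opening above is played in some equilibrium $P$
for $[x,y_0]$.

Now take the interval $[\uv,y_0]$. Let Proposer offer $0$, let exactly the types
below $x$ accept, and continue with $P$, whose initial belief agrees with Bayes'
rule. Rejecting $0$ is always optimal. For a type below $x$, accepting is
optimal too: she is below $c^*/2$, so she prefers $0$ to all the later offers
$c^*,p,p,\ldots$. This is an opening that pays $\delta G(y_0)$, and
Lemma~\ref{lem:option} supplies $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ov\le c^*/2$, then $U(F)=0$ and any equilibrium will do. So let
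$\ov>c^*/2$. Choose a type $z<\ov$ and then $\eta\in(0,\varepsilon/4)$ such that
\begin{equation}\label{eq:z}
[u(1)-u(2)][1-F(z)]\le\frac{\varepsilon}{2}
\qquad\text{and}\qquad
2\eta<\int_z^{\ov}[u(1)-u(v)]\dF .
\end{equation}
Write $D_k:=\eta+(k+1)(1-\delta)U(F)$.

\medskip\noindent\underline{Step 1}: We find a type $y_0>\max\{\uv,0\}$,
independent of $\delta$ and at least $\min\{c^*,\ov\}$, and an equilibrium $E_0$
for $[\uv,y_0]$ with $\pi(E_0)\ge G(y_0)-D_0$.

If $c^*>\max\{\uv,0\}$, use Lemma~\ref{lem:leap}. Otherwise $G$ vanishes at
$\max\{\uv,0\}$. Take $y_0$ slightly above that point, so that $G(y_0)\le\eta$,
and let $E_0$ be any equilibrium for $[\uv,y_0]$.

\medskip\noindent\underline{Step 2}: We run the recursion. Given $E_k$ with
$y_k<\ov$, define $m_k$, $a_k$, and $y_{k+1}$ by \eqref{eq:recursion}. The
lottery $m_k(y_k)$ lies in $[0,2y_k]$ and puts probability at least $1-\delta$
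on $0$, so
\begin{equation}\label{eq:size}
y_k+y_k\sqrt{1-\delta}\le a_k\le 2y_k\le2 .
\end{equation}
Let Proposer offer $a_k$ and continue with $E_k$. Let types up to $y_k$ reject,
types in $(y_k,y_{k+1}]$ accept, and higher types accept if they weakly prefer
to. By Lemma~\ref{lem:triangle} and Bayes' rule, this is an opening for
$[\uv,y_{k+1}]$. By \eqref{exist} and Lemma~\ref{lem:option}, that interval has
an equilibrium $E_{k+1}$ with
\begin{equation}\label{eq:gain}
\pi(E_{k+1})\ge\delta\pi(E_k)+u(a_k)[F(y_{k+1})-F(y_k)] .
\end{equation}
By \eqref{eq:size}, the recursion reaches $y_N=\ov$ after
$N\le1+1/(y_0\sqrt{1-\delta})$ steps. Hence $D_N\to\eta$ as $\delta\to1$. Fix
$\underline\delta<1$ so that $D_N\le2\eta$ whenever $\delta>\underline\delta$,
and take such a $\delta$.

If $k<N$ and $\pi(E_k)\ge G(y_k)-D_k$, then, since $G\le U(F)$,
\begin{equation}\label{eq:delay}
\delta\pi(E_k)\ge G(y_k)-D_{k+1}.
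\end{equation}
If also $a_k\le1$, then $u(a_k)\ge u(v)$ for all $v\le y_{k+1}$. In that case
\eqref{eq:G}, \eqref{eq:gain}, and \eqref{eq:delay} give
$\pi(E_{k+1})\ge G(y_{k+1})-D_{k+1}$. Every offer but the last satisfies
$a_k=y_{k+1}<\ov\le1$. By induction, \eqref{eq:delay} holds for all $k<N$. If
$N=0$ or $a_{N-1}\le1$, we also get $\pi(E_N)\ge U(F)-D_N\ge U(F)-\varepsilon$.

\medskip\noindent\underline{Step 3}: It remains to treat $a_{N-1}>1$. Write
$y:=y_{N-1}$. Negative types receive only nonpositive actions, so
$\delta\pi(E_{N-1})\le\int_0^y u(m_{N-1}(v))\dF$. Apply Lemma~\ref{lem:bound} to
$m_{N-1}$, for which $\beta=1$, and then use \eqref{eq:delay}:
\begin{equation}\label{eq:tail}
\int_y^{\ov}[u(1)-u(v)]\dF\le G(y)-\delta\pi(E_{N-1})\le D_N .
\end{equation}
As $D_N\le2\eta$, \eqref{eq:z} forces $y>z$. Next, $u(a_{N-1})\ge u(2)$ by
\eqref{eq:size}, and $G(y)\ge U(F)-u(1)[1-F(y)]$. So \eqref{eq:gain} and
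\eqref{eq:delay} give
\begin{equation}\label{eq:last}
\pi(E_N)\ge U(F)-D_N-[u(1)-u(2)][1-F(y)] .
\end{equation}
By \eqref{eq:z}, this is at least $U(F)-\varepsilon$.
\end{proof}

\noindent\textbf{The rate.} Suppose $c^*>\max\{\uv,0\}$ and $\ov<1$. Step~1 then
holds with $\eta=0$, so $D_N=O(\sqrt{1-\delta})$. If $a_{N-1}>1$, then
\eqref{eq:tail} gives $1-F(y)\le D_N/[u(1)-u(\ov)]$. By Step~2 or
\eqref{eq:last}, $U(F)-\pi(E_N)=O(\sqrt{1-\delta})$.

\end{document}
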